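# A SHORT CONSTRUCTION OF CAUSAL, $N$-TUPLEWISE INDEPENDENT COUNTEREXAMPLES TO THE CENTRAL LIMIT THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradley showed that a strictly stationary sequence of fair random signs can (i) be 5-tuplewise independent, (ii) be a causal function of an i.i.d. sequence, and (iii) have a trivial double tail $\sigma$-field, while (iv) no subsequence of its normalized partial sums is asymptotically normal. A short, self-contained proof is given here. With no extra work it yields $N$-tuplewise independence for any prescribed $N$, which Bradley had left open.

*AMS 2020 Mathematics Subject Classification.* 60G10, 60F05.

## 1. Introduction

A sequence $X:=(X_k,\ k\in\mathbf Z)$ of random variables is called "$N$-tuplewise independent" if any $N$ of its terms, with distinct indices, are independent. No value of $N$ makes this a substitute for independence in the central limit theorem (CLT).

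Strictly stationary counterexamples were given by Janson [7] for $N=2$ and by Bradley [2] for $N=3$. For general $N$, Pruss [11] found a nonstationary counterexample, Bradley and Pruss [4] a stationary one, and Weakley [13] one that is also mixing in the ergodic-theoretic sense. For triplewise independent examples with prescribed marginals, see [1] and [12].

The work closest to this paper is that of Bradley [3]. For $N=5$ he constructed a two-state counterexample that is causal and has a trivial double tail $\sigma$-field, and he left open whether one exists for $N\ge6$. Here his theorem is proved by a simpler construction, which works for every $N$.

*The main result.* Write $S_n:=X_1+\dots+X_n$ and
$$\mathcal T_{\rm double}(X):=\bigcap_{n\ge1}\sigma(X_k,\ |k|\ge n).$$
Convergence in distribution is denoted by $\Rightarrow$. For even $L$, the $L$-th moment of the $N(0,1)$ law is $(L-1)!!:=1\cdot3\cdots(L-1)$.

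**Theorem 1.1.** *Let $L\ge4$ be an even integer. There is a strictly stationary sequence $X:=(X_k,\ k\in\mathbf Z)$ for which the following statements hold.*

*(A) $P(X_0=1)=P(X_0=-1)=1/2$.*

*(B) $X$ is $(L-1)$-tuplewise independent.*

*(C) For some i.i.d. real random variables $\eta_k$, $k\in\mathbf Z$, and some Borel function $f:\mathbf R^{\mathbf N}\to\{-1,1\}$, one has $X_k=f(\eta_k,\eta_{k-1},\eta_{k-2},\dots)$ for all $k$.*

*(D) Every event in $\mathcal T_{\rm double}(X)$ has probability $0$ or $1$.*

*(E) $\limsup_{n\to\infty}E(S_n/\sqrt n)^L<(L-1)!!$.*

*(F) Every infinite set $Q\subset\mathbf N$ has an infinite subset along which $S_n/\sqrt n\Rightarrow\mu$, for some law $\mu$ that is neither degenerate nor normal.*

The case $L=6$, where $(L-1)!!=15$, is exactly Theorem 1.1 of [3].

**Remark 1.2.** As observed in [3], properties (A) and (C) and Ornstein's theorem on factors [9] imply that $X$ is Bernoulli. Hence finite-state Bernoulli counterexamples exist for every $N$.

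*The method and its sources.* The integers are randomly partitioned into blocks of size $L$, and each block receives random signs with product $-1$. Each block is then cut into pairs. A pair with opposite signs keeps them. The pairs with equal signs have their common sign overwritten by the successive terms of an independent copy $X'$ of the process being defined. There are about $n/4$ such pairs for $n$ integers, so one expects $S_n$ to resemble $2S'_{n/4}$. The parity constraint should then be felt at every scale.

Three ideas are taken from [3] and its relatives [4, 11]: iterating a parity constraint, stopping the iteration on groups whose sum is zero, and detecting non-normality by a deficit in an even moment. The simplification comes from two changes.

(i) The blocks are formed by a last-in, first-out rule, a variant of the bracket matching in Meshalkin's isomorphism [8]. This replaces the Markov chain codings of [3]. It also ensures that permuting finitely many $\eta_k$ changes only finitely many $X_k$. Property (D) then follows from the Hewitt–Savage law, in place of the coupling argument of [3]. (For a related use of a zero-one law on the underlying i.i.d. sequence, see [6].)

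(ii) What passes to the next scale is the common sign of a pair, not the sign of a whole block. Equal pairs are recycled similarly in Peres's iteration [10] of von Neumann's procedure for unbiasing a coin. This change removes the restriction to $L=6$ and gives one recursion, (4.1.2), from which both (B) and (E) follow.

The proof is arranged as follows.

§2. Notations, and two textbook facts

§3. The construction, and property (C)

§4. Properties (A), (B), (E), and (F)

§5. Property (D)

## 2. Notations and conventions

The even integer $L\ge4$ is fixed from now on.

**Notations 2.1.** (A) Put $[n]:=\{1,\dots,n\}$, with $[0]$ empty. The cardinality of a set $A$ is $|A|$, and the indicator of an event $G$ is $I(G)$. For a sequence $x=(x_k)$ and a finite set $A$ of indices, $x_A$ denotes the *product* $\prod_{k\in A}x_k$.

(B) Let $\nu$ be the uniform distribution on the vectors in $\{-1,1\}^L$ whose coordinates have product $-1$. Under $\nu$, any $L-1$ coordinates are independent fair signs. Reversing the signs of two given coordinates preserves $\nu$.

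(C) Fix Borel functions $b$, $v=(v_1,\dots,v_L)$, and $u_1,\dots,u_{L/2}$ on $[0,1]$ such that, under Lebesgue measure, $b,v,u_1,\dots,u_{L/2}$ are independent and

- $b$ equals $1$ with probability $1/L$, and $0$ otherwise;
- $v$ has law $\nu$;
- each $u_r$ is uniform on $[0,1]$.

**Remark 2.2.** The following standard facts will be used.

(A) Let $M_0=0,M_1,M_2,\dots$ be the partial sums of bounded, nondegenerate i.i.d. random variables with mean $0$. Then $\liminf_n M_n=-\infty$ a.s. Also $E\max_{0\le s\le n}M_s^2\le4EM_n^2$ (Doob's inequality).

(B) (Hewitt and Savage [5].) Let $\eta=(\eta_k,\ k\in\mathbf Z)$ be i.i.d. and let $\Gamma$ be a Borel set of sequences. Suppose that for each permutation $\pi$ of $\mathbf Z$ that moves finitely many points, the sequence $\eta^\pi:=(\eta_{\pi(k)})$ satisfies $I(\eta^\pi\in\Gamma)=I(\eta\in\Gamma)$ a.s. Then $P(\eta\in\Gamma)$ is $0$ or $1$.

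## 3. The construction

Let $\eta:=(\eta_k,\ k\in\mathbf Z)$ be i.i.d. and uniform on $[0,1]$, and put $\mathcal G:=\sigma(b(\eta_k),v(\eta_k),\ k\in\mathbf Z)$.

**Construction 3.1** (blocks). Picture a bottomless pile of cards. At time $t$, a batch of $L$ cards is put on top if $b(\eta_t)=1$, and then in any case the top card is removed. A block will be the set of times at which the cards of one batch are removed.

Formally, define the two-sided random walk $W$ by $W_0:=0$ and $W_k-W_{k-1}:=L\,b(\eta_k)-1$. Its steps are $L-1$ and $-1$, with mean $0$ and variance $L-1$. By Remark 2.2(A), it is a.s. unbounded below in both directions of time. So for $k\in\mathbf Z$ one can define
$$\ell(k):=\max\{t\le k:\ W_{t-1}\le W_k\}.\tag{3.1.1}$$
For $t\le k$, one has $\ell(k)=t$ if and only if
$$W_{t-1}\le W_k,\quad\text{and}\quad W_k<W_s\ \text{ whenever } t\le s<k.\tag{3.1.2}$$

Condition (3.1.2) forces $W_t\ge W_{t-1}$, that is, $b(\eta_t)=1$. Conversely, suppose $b(\eta_t)=1$. Since $W$ descends by unit steps, the integers $k\ge t$ satisfying (3.1.2) are the times of first visit, from time $t$ on, to the $L$ levels in $[W_{t-1},W_t]$. Hence the *blocks*
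$$B_t:=\{k:\ \ell(k)=t\},\qquad\text{for } t \text{ with } b(\eta_t)=1,$$
partition $\mathbf Z$ into sets of size $L$. The rank of $k$ within its block is $i(k):=W_{\ell(k)}-W_k+1$. Define
$$Y_k:=v_{i(k)}(\eta_{\ell(k)}).$$
Given $W$, the restrictions of $Y$ to the blocks are independent, each with law $\nu$.

**Construction 3.2** (pairs and the derived sequence). For $r\in[L/2]$, the *pair* with address $(t,r)$ consists of the elements of $B_t$ of ranks $2r-1$ and $2r$. Call it a *double* if $Y$ has the same value at its two points. Whether $(t,r)$ is the address of a double depends only on $\eta_t$. Given $W$, each pair is a double with probability $1/2$.

Almost surely there are infinitely many doubles in each direction. List them as $\dots,D_{-1},D_0,D_1,\dots$ in lexicographic order of their addresses, giving the positive indices to those with $t\ge1$. If $D_j$ has address $(t,r)$, put
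$$\eta'_j:=u_r(\eta_t).$$
The variables $u_r(\eta_t)$ are i.i.d., uniform, and independent of $\mathcal G$. The map $j\mapsto(t,r)$ is injective and $\mathcal G$-measurable. Therefore
$$\eta':=(\eta'_j,\ j\in\mathbf Z)\ \text{ has the same law as }\eta\text{ and is independent of }\mathcal G.\tag{3.2.1}$$

For $n\ge0$, let $n'$ be the number of doubles with $t\in[n]$. These doubles are $D_1,\dots,D_{n'}$, and
$$En'=n\cdot\frac1L\cdot\frac L2\cdot\frac12=\frac n4.\tag{3.2.2}$$

**Lemma 3.3.** *There is a Borel function $f:\mathbf R^{\mathbf N}\to\{-1,1\}$ such that the random variables*
$$X_k:=f(\eta_k,\eta_{k-1},\dots)\quad\text{and}\quad X'_j:=f(\eta'_j,\eta'_{j-1},\dots)$$
*satisfy, almost surely for all $k$,*
$$X_k=\begin{cases}X'_j&\text{if }k\in D_j,\\ Y_k&\text{if $k$ lies in no double.}\end{cases}\tag{3.3.1}$$

*Proof.* The one-sided sequence $p:=(\eta_k,\eta_{k-1},\dots)$ determines $k-\ell(k)$ and $i(k)$. Hence it determines $Y_k$ and whether $k$ lies in a double. If $k\in D_j$, it also determines $p':=(\eta'_j,\eta'_{j-1},\dots)$, because all terms of $p'$ come from addresses with $t\le\ell(k)\le k$. These rules are Borel and do not depend on $k$.

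Compute $f(p)$ as follows: if $k$ lies in no double, output $Y_k$; otherwise restart with $p'$ in place of $p$. On inputs for which a step is undefined or the procedure never stops, put $f:=1$.

A first restart has probability $1/2$. By (3.2.1) and induction, the probability of at least $q$ restarts is $2^{-q}$. So the procedure stops a.s., and (3.3.1) follows. ∎

This $X$ is the sequence for Theorem 1.1. By its definition it is strictly stationary and has property (C). By (3.2.1), the sequence $X'$ has the same law as $X$ and is independent of $\mathcal G$.

## 4. Proof of properties (A), (B), (E), and (F)

For a finite set $A\subset\mathbf Z$, define the number $c(A)$ and the $\mathcal G$-measurable random set $A'$ by
$$c(A):=-EX_A,\qquad A':=\{j:\ |A\cap D_j|=1\}.$$
Below, $c(A')$ means the deterministic function $c$ evaluated at the random set $A'$.

**Lemma 4.1.** *If $1\le|A|<L$, then $c(A)=0$. If $|A|=L$, then $c(A)\ge0$ and*
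$$c(A)=P(A\text{ is a block})+E\big[c(A')\,I(|A'|=L)\big].\tag{4.1.1}$$

*Proof.* Let $1\le|A|\le L$. Call a pair *split* if it contains exactly one point of $A$. We compute the contributions to $c(A)$ of three events that partition the sample space.

*Case 1: no pair is split.* This event is determined by $W$. By (3.3.1), $X$ and $Y$ have the same product over any pair, so here $X_A=Y_A$. If $A$ is a block, then $Y_A=-1$. Otherwise $A$ meets some block in a nonempty proper subset, and $E(Y_A\mid W)=0$. The contribution is $P(A\text{ is a block})$.

*Case 2: some split pair is not a double.* Condition on $W$, on the set of doubles, and on $\eta'$, and take the first such pair. By Notations 2.1(B) and (3.2.1), reversing the two values of $Y$ on that pair preserves the conditional law of $Y$. By (3.3.1), it reverses the sign of $X_A$. The contribution is $0$.

*Case 3: some pair is split, and all split pairs are doubles.* Call this event $G$. It belongs to $\mathcal G$. Since $W$ determines the split pairs, $P(G)\le1/2$. On $G$ one has $1\le|A'|\le|A|$ and $X_A=\varepsilon X'_{A'}$, where $\varepsilon=\pm1$ is the product of $Y$ over the pairs contained in $A$. Conditioning on $\mathcal G$ shows that the contribution is $E[\varepsilon\,c(A')I(G)]$.

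Adding the three contributions gives
$$c(A)=P(A\text{ is a block})+E\big[\varepsilon\,c(A')\,I(G)\big].\tag{4.1.2}$$
Hence $M:=\sup\{|c(A)|:1\le|A|<L\}$ satisfies $M\le M/2$. As $M\le1$, it follows that $M=0$.

Now let $|A|=L$. Since $M=0$, only the event $\{|A'|=L\}$ contributes to the last term of (4.1.2). That event is contained in $G$, and $\varepsilon=1$ on it. This proves (4.1.1). Finally, by (4.1.1), the number $M^-:=\sup_{|A|=L}\max\{-c(A),0\}$ satisfies $M^-\le M^-/2$, so it is also $0$. ∎

**Proof of (A) and (B).** If $|A|<L$ and $x_k\in\{-1,1\}$ for $k\in A$, then expanding the product below and using Lemma 4.1 gives
$$P(X_k=x_k\text{ for all }k\in A)=E\prod_{k\in A}\frac{1+x_kX_k}2=2^{-|A|}.\qquad∎$$

**Definition 4.2.** A *weight* is a sequence $a=(a_k,\ k\in\mathbf Z)$ in $[0,1]$ with finitely many nonzero terms. For a weight $a$, put
$$K(a):=\sum_{|A|=L}c(A)\,a_A,\qquad d_n(a):=\sum_{k\in[n]}(1-a_k),\qquad a'_j:=\frac12\sum_{k\in D_j}a_k.$$
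Thus $a'$ is a random weight.

For a set $J$ of size $L$, the sets $A$ of size $L$ with $A'=J$ are obtained by choosing one point from each $D_j$, $j\in J$. The sum of $a_A$ over these sets is $2^La'_J$. Multiplying (4.1.1) by $a_A$ and summing over $A$ therefore gives
$$K(a)=E\sum_{\text{blocks }B}a_B+2^L\,EK(a').\tag{4.2.1}$$
Both terms on the right are nonnegative, by Lemma 4.1.

**Lemma 4.3.** *Let $\gamma:=2\sqrt L$. For all integers $q,n\ge0$ and all weights $a$,*
$$K(a)\ge2^{(L-2)q}\Big(\frac nL-d_n(a)-(2^{q+1}-1)\gamma\sqrt n\Big).\tag{4.3.1}$$

*Proof.* Let $R$ be the union of the blocks $B_t$ with $t\in[n]$, and put $\Delta:=\sum_{k\in R}(1-a_k)$.

If $k\in R\setminus[n]$, then $k>n$. By (3.1.2), $W_k$ is at least $\min_{0\le s\le n}W_s$ and is smaller than each of $W_n,\dots,W_{k-1}$. In particular, distinct such $k$ have distinct values $W_k$. Hence
$$|R\setminus[n]|\le\max_{0\le s\le n}(W_n-W_s).$$
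By Doob's inequality for the reversed walk, the right side has mean at most $\gamma\sqrt n$. Thus
$$E\Delta\le d_n(a)+\gamma\sqrt n.\tag{4.3.2}$$

We now use induction on $q$. Every block satisfies $a_B\ge1-\sum_{k\in B}(1-a_k)$, and the expected number of blocks in $R$ is $n/L$. Keeping only these blocks in the first term of (4.2.1) gives $K(a)\ge n/L-E\Delta$. With (4.3.2), this is the case $q=0$.

Suppose (4.3.1) holds for some $q$ and for all $n$ and $a$. The set $R$ is determined by $W$, and
$$d_{n'}(a')=\frac12\sum_{k\in R}(1-a_k)\,I(k\text{ lies in a double}).$$
So $Ed_{n'}(a')=E\Delta/4$. By (3.2.2), $En'=n/4$ and hence $E\sqrt{n'}\le\sqrt n/2$. Keep only the second term of (4.2.1), and apply (4.3.1) to each realization of $(n',a')$:
$$K(a)\ge2^L\cdot2^{(L-2)q}\cdot\frac14\Big(\frac nL-E\Delta-2(2^{q+1}-1)\gamma\sqrt n\Big).$$
With (4.3.2), this gives (4.3.1) for $q+1$. ∎

**Proof of (E).** Suppose $\sqrt n\ge4L\gamma$, and let $a$ be the indicator of $[n]$, so that $d_n(a)=0$. Choose $q\ge0$ with $2^q\le\sqrt n/(4L\gamma)<2^{q+1}$. By Lemma 4.3,
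$$K(a)\ge\Big(\frac{\sqrt n}{8L\gamma}\Big)^{L-2}\frac n{2L}=\delta\,n^{L/2},$$
where $\delta>0$ depends only on $L$.

Expand $S_n^L$ into $n^L$ monomials. Each equals $X_A$, where $A$ is the set of indices that occur in it an odd number of times.

- If $A$ is empty, the $L$ factors can be matched two by two with equal indices. There are at most $(L-1)!!\,n^{L/2}$ such monomials.
- If $1\le|A|<L$, the monomial has mean $0$ by Lemma 4.1.
- Each $A\subset[n]$ with $|A|=L$ arises from exactly $L!$ monomials.

Therefore
$$ES_n^L\le(L-1)!!\,n^{L/2}-L!\,K(a)\le\big((L-1)!!-L!\,\delta\big)\,n^{L/2}.\qquad∎$$

**Proof of (F).** This step is the same as in [3, 4]. By (A) and (B), $S_n/\sqrt n$ has mean $0$ and variance $1$. By tightness, $Q$ has an infinite subset along which $S_n/\sqrt n\Rightarrow\mu$ for some law $\mu$.

By (E), the variables $S_n^2/n$ are uniformly integrable. So $\mu$ has mean $0$ and variance $1$, and is nondegenerate. By Fatou's lemma and (E), $\int x^L\,\mu(dx)<(L-1)!!$. Hence $\mu$ is not $N(0,1)$, the only normal law with that mean and variance. ∎

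## 5. Proof of property (D)

For $e\in[0,1]^{\mathbf Z}$, write $X_k(e):=f(e_k,e_{k-1},\dots)$. Call $e$ *good* if Constructions 3.1 and 3.2 can be carried out for each of $e,e',e'',\dots$ in turn, and (3.3.1) holds for each of these sequences. If $e$ is good, so is $e'$. By (3.2.1) and Lemma 3.3, $\eta$ is a.s. good.

For good $e$ and $n\ge0$, put $n_0:=n$ and $n_{q+1}:=(n_q)'$, the latter being computed from the $q$-th derived sequence of $e$. When $e=\eta$, (3.2.1) and (3.2.2) give $En_q=4^{-q}n$. Hence a.s. $n_q=0$ for some $q$.

**Lemma 5.1.** *Suppose $e$ and $\tilde e$ are good, $\tilde e$ is obtained from $e$ by permuting the terms with indices in $[n]$, and $n_q=0$ (for $e$) for some $q$. Then $X(e)$ and $X(\tilde e)$ differ in only finitely many coordinates.*

*Proof.* We use induction on $q$. If $q=0$, then $n=0$ and $\tilde e=e$. Let $q\ge1$, and mark the objects built from $\tilde e$ with a tilde.

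Each term $e_t$ contributes to $e'$ a finite, possibly empty, string that depends only on $e_t$. Consequently $\tilde e'$ is obtained from $e'$ by permuting the terms with indices in $[n']$. Also, a double with address $(t,r)$, $t\notin[n]$, has the same index $j$ for $e$ as for $\tilde e$. By the induction hypothesis, the set
$$J:=\{j:\ X_j(e')\ne X_j(\tilde e')\}$$
is finite.

The walks $W$ and $\tilde W$ agree except possibly at the times $1,\dots,n-1$. Consider an integer $k$ such that none of $k$, $\ell(k)$, $\tilde\ell(k)$ lies in $[n]$. This excludes at most $n+2Ln$ integers. The two sets whose maxima define $\ell(k)$ and $\tilde\ell(k)$ in (3.1.1) agree outside $[n]$, and both maxima lie outside $[n]$. Hence $\ell(k)=\tilde\ell(k)$.

It follows that $i(k)=\tilde\imath(k)$ and $e_{\ell(k)}=\tilde e_{\ell(k)}$. Thus $Y_k=\tilde Y_k$, and for every $j$, one has $k\in D_j$ if and only if $k\in\tilde D_j$. By (3.3.1), $X_k(e)=X_k(\tilde e)$ unless $k$ belongs to the finite set $\bigcup_{j\in J}D_j$. ∎

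**Step 5.2.** Let $\pi$ be a permutation of $\mathbf Z$ that moves finitely many points. Then a.s. $X(\eta^\pi)$ and $X(\eta)$ differ in only finitely many coordinates. Indeed, the map $e\mapsto X(e)$ commutes with the shift, so we may assume that $\pi$ moves only points of some $[n]$. Both $\eta$ and $\eta^\pi$ are a.s. good, and Lemma 5.1 applies.

Now let $F\in\mathcal T_{\rm double}(X)$. For each $m\ge1$, write $F=\{X\in H_m\}$, where the Borel set $H_m\subset\{-1,1\}^{\mathbf Z}$ depends only on the coordinates with $|k|\ge m$. Put $H:=\limsup_mH_m$. Then $F=\{X\in H\}$, and membership in $H$ is unaffected by a change of finitely many coordinates.

The set $\Gamma:=\{e:X(e)\in H\}$ therefore satisfies the hypothesis of Remark 2.2(B). So $P(F)=P(\eta\in\Gamma)$ is $0$ or $1$. This proves (D), and with it Theorem 1.1. ∎
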